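# The onset and extinction of chaos in a bistable energy harvesting system with colored noise disturbances

Claude

*Autonomous unpublished manuscript*

**Abstract**

A bistable piezoelectric harvester is studied under a harmonic force plus Gaussian colored noise with standard deviation $\sigma$ and correlation time $\tau$. Its largest Lyapunov exponent is proved to be of order

$$\min\{(\sigma^2\tau)^{1/6},\ (\sigma^2/\tau)^{1/9},\ \sigma^{2/9}\tau^{-11/18}\},$$

up to a bounded additive term, uniformly over all $\sigma,\tau>0$. Strong noise therefore produces permanent chaos when $\sigma^{-2}\ll\tau\ll\sigma^{4/11}$. The exponent peaks at $\tau$ of order $\sigma^{-2/5}$, and it is proved to be negative for $\tau\gg\sigma^{4/11}$.

## 1. Introduction

Vibration harvesters can power sensors and other small devices from ambient motion. Bistable designs became prominent through the work of Cottone et al. [1] and Erturk et al. [2]. Their response may be regular or chaotic, depending on the excitation.

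Lopes, Peterson and Cunha Jr [3] simulated the device of [2] under a harmonic force and colored noise, for nine pairs $(\sigma,\tau)$. They observed longer chaotic transients for large $\sigma$ and $\tau$, and little effect of the noise for small $\tau$, whatever its level. Simulations over a finite window cannot show whether the chaos persists, or how far these trends extend.

Noise-induced chaos in a double well was studied numerically in [4]. Rigorous results for nearly Hamiltonian oscillators go back to the two-thirds power law of Baxendale and Goukasian [5], which builds on [6]. Baxendale [7] recently proved instability for a single-well oscillator with small friction and small additive noise, and a related law for an Euler triad appears in [8]. These results concern white noise. For colored noise, Mallick and Marcq [9] found the anomalous energy scaling of anharmonic oscillators. I know of no earlier estimate of the exponent of such an oscillator that is uniform in the correlation time.

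The present work gives such an estimate, from above and below, for the complete model of [3]. The stretching mechanism and the rescaling of tangent vectors are those of [5, 6]. The main tool is a weak form of the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [10], whose roots are in [11, 12]. Test-function versions of that identity also appear in [13]. Here it is applied to flags, in order to handle the electrical circuit, and it yields the upper bound as well as the lower one.

## 2. Energy harvesting system

The displacement $X$ and voltage $V$ satisfy

$$\ddot X+2\xi\dot X-\tfrac12X(1-X^2)-\chi V=f\cos\Omega t+N_t,\tag{1}$$

$$\dot V+\lambda V+\kappa\dot X=0 .\tag{2}$$

The parameters $\xi,\chi,\kappa,\lambda,\Omega>0$ and $f\in\mathbb R$ are arbitrary and fixed. The noise is the stationary Ornstein–Uhlenbeck process with covariance $\sigma^2e^{-|t_2-t_1|/\tau}$. (In [3] the prefactor is printed as $\sigma$, although $\sigma$ is described as the standard deviation.)

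Let $A_t$ be the derivative of $(X,\dot X,V)$ at time $t$ with respect to the initial data, for a fixed noise path.

**Proposition 1.** *Fix $\sigma,\tau>0$ and deterministic or Gaussian initial data independent of the noise. All moments of the solution are bounded in time, and*

$$t^{-1}\log\|A_t\|\to\Gamma(\sigma,\tau)$$

*almost surely and in $L^1$. The limit is nonrandom, does not depend on the initial data, and is at least $-(2\xi+\lambda)/3$.*

*Proof.* For small $\delta$ and large $C_1$, let

$$\mathcal V=\tfrac12\dot X^2+\tfrac18X^4-\tfrac14X^2+\tfrac{\chi}{2\kappa}V^2+\delta X\dot X+C_1(1+N^2).$$

The generator applied to $\mathcal V^k$ is at most $C_k-c_k\mathcal V^k$. This bounds the moments and gives an invariant measure for the chain sampled once per forcing period.

Put $Z=V+\kappa X$, so that $\dot Z=\lambda(\kappa X-Z)$. In the sequence $N,\dot X,X,Z$, each variable enters the drift of the next with a nonzero constant coefficient. Hörmander's parabolic condition therefore holds, and the chain is strong Feller. A smooth curve $Z(t)$ determines $X,\dot X,N$, and its 3-jet corresponds bijectively to the state. Hence any two states are joined by a controlled path, and the chain is irreducible.

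By the theorems of Doob and Khasminskii [14, Ch. 4], the invariant measure is unique and equivalent to the two-step transition probabilities. The Furstenberg–Kesten theorem then gives almost sure convergence from every initial state. The bound $|\log\|A_t\||\le C\int_0^t(1+X^2)$ gives uniform integrability. Finally, $\det A_t=e^{-(2\xi+\lambda)t}$. ∎

If $\Gamma>0$, the instability is visible in the voltage. Indeed, suppose that all voltage perturbations were $O(e^{ct})$ with $0<c<\Gamma$. Integrating (2) gives $\delta X=O(e^{ct})$. Then (1) and the moment bounds give $\delta\dot X=O(e^{c't})$ for every $c'>c$, a contradiction.

## 3. Parametric analysis

Define

$$\Lambda(\sigma,\tau)=\min\{(\sigma^2\tau)^{1/6},\ (\sigma^2/\tau)^{1/9},\ \sigma^{2/9}\tau^{-11/18}\}.$$

**Theorem.** *There is a constant $K$, depending only on the parameters of (1)–(2), such that:*

*(a) for all $\sigma,\tau>0$,*

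$$K^{-1}\Lambda-K\le\Gamma\le K(1+\Lambda);$$

*(b) if $\sigma\ge K$ and $\tau\ge K\sigma^{4/11}$, then $\Gamma\le-\tfrac12\min(\xi,\lambda)$.*

For large $\sigma$ this gives five regimes. The symbol $\ll$ means smaller by a sufficiently large constant factor.

| Correlation time | Lyapunov exponent |
|---|---|
| $\tau\lesssim\sigma^{-2}$ | bounded, uniformly in $\sigma$ |
| $\sigma^{-2}\ll\tau\le\sigma^{-2/5}$ | positive, of order $(\sigma^2\tau)^{1/6}$ |
| $\sigma^{-2/5}\le\tau\le1$ | positive, of order $(\sigma^2/\tau)^{1/9}$ |
| $1\le\tau\ll\sigma^{4/11}$ | positive, of order $\sigma^{2/9}\tau^{-11/18}$ |
| $\tau\gg\sigma^{4/11}$ | negative |

The maximum over $\tau$ is of order $\sigma^{4/15}$. The decay for long correlation times has a simple interpretation. A slow, strong force holds the beam in a stiff and nearly harmonic well. Most stretching occurs while that force passes near zero, which takes a fraction of order $\tau^{-1/2}$ of the time.

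The rest of this section proves the theorem. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\sigma$, $\tau$ or the scale $R$ introduced next.

### 3.1 Rescaling

For $R\ge1$ put $\varepsilon=1/R$, $\gamma=2\xi$, $b=\chi\kappa-\frac12$, and

$$s=Rt,\qquad X=\sqrt2Rx,\qquad V+\kappa X=\sqrt2Rz,\qquad N=\sqrt2R^3n .$$

The equations become

$$x'=y,\qquad y'=n-x^3-\varepsilon\gamma y+\varepsilon^2q,\qquad z'=\varepsilon\lambda(\kappa x-z),\tag{3}$$

where $q=\chi z-bx+\varepsilon f\cos(\varepsilon\Omega s)/\sqrt2$. The noise $n$ has variance $S=\sigma^2/(2R^6)$ and correlation time $T=\tau R$. The Lyapunov exponent of (3) is $\varepsilon\Gamma$.

Call $R$ *admissible* if $S\le\varepsilon\max(T,1/T)$. Equality holds at the *natural scale*

$$R=\min\{(\sigma^2\tau/2)^{1/4},\ (\sigma^2/2\tau)^{1/6}\}.$$

Two cases are treated together through the notation

$$p=0,\ \ \partial=\partial_y\quad(T<1),\qquad\qquad p=n,\ \ \partial=\partial_p\quad(T\ge1).$$

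Let $P=\mathbb Ep^2$ and $\theta=(1+P)^{-1/2}$. At the natural scale, $P=\tau$ when $T\ge1$. If that scale is at least 1, then

$$\Lambda\asymp\varepsilon^{-2/3}\theta .\tag{4}$$

The *frozen flow* is the flow of $\mathcal H=y\partial_x+(p-x^3)\partial_y$, with energy

$$H=\tfrac12y^2+\tfrac14x^4-px .$$

For a tangent vector $w=(\delta x,\delta y,\delta z)$, its linearization conserves

$$v=(x^3-p)\delta x+y\,\delta y .$$

With $x_*=p^{1/3}$, the energy above the bottom of the well is

$$E=H+\tfrac34|p|^{4/3}=\tfrac12y^2+\tfrac14(x-x_*)^2(x^2+2xx_*+3x_*^2).\tag{5}$$

Finally set

$$r=\varepsilon^{1/7},\qquad \rho^4=H+(p^2+r^6)^{2/3},\qquad W=\rho^{-4/3}\big(E+(1+\rho)^{-2}\big).$$

From (5),

$$\tfrac12y^2\le E\le\rho^4\asymp y^2+x^4+|p|^{4/3}+r^4,\qquad |x^3-p|\lesssim\rho\sqrt E .$$

### 3.2 Information inequalities

Adjoin to the state a flag, that is, a line inside a plane in $\mathbb R^3$, transported by the linearized flow. Flags form a compact manifold $\mathbb F$. Start with $n$ stationary, $(x,y,z)$ standard Gaussian and the flag uniform, all independent.

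A *test function* is a smooth function of the state, the flag and the forcing phase, with polynomially bounded derivatives. By Proposition 1, the time-averaged laws converge along a subsequence, together with their moments. Write $\langle\cdot\rangle$ for the limiting average and $\|G\|=\langle G^2\rangle^{1/2}$.

The generator is

$$\mathcal L=\mathcal X+\frac ST\,D\partial_n,\qquad D=\partial_n-\frac nS,$$

where $\mathcal X$ is the drift of all variables other than $n$. Let $Y$ be $\mathcal X$ with $n$ replaced by $p$.

Let $w$ span the line of the flag, and let $\Phi=\frac12\log Q(w)$. Here $Q$ is any positive definite quadratic form whose coefficients are test functions and whose inverse is polynomially bounded. For a test function $\Psi$,

$$\langle\mathcal L\Psi\rangle=0,\qquad\langle\mathcal L\Phi\rangle=\varepsilon\Gamma .\tag{6}$$

The second identity holds because $\mathbb E\log|A_sw_0|=\mathbb E\log\|A_s\|+O(1)$ for a uniform unit vector $w_0$.

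Put $J_0=\gamma+\lambda$ and $J=6\Gamma+3J_0\ge J_0$.

**Lemma 2.** *Every test function satisfies*

$$|\langle DG\rangle|\le(\varepsilon TJ/S)^{1/2}\|G\| .$$

*If $G$ does not depend on the flag, $J$ may be replaced by $J_0$.*

*Proof.* The argument compares forward and backward path laws, as is customary in stochastic thermodynamics. Let $\zeta$ consist of $(x,y,z)$ and the flag, and let $\pi$ be its initial density. For a fixed noise path, $\zeta_0\mapsto\zeta_s$ is a diffeomorphism, since the energy cannot blow up in either time direction. Its Jacobian $\mathcal J_s$ is $\det A_s=e^{-\varepsilon J_0s}$ times a Jacobian on $\mathbb F$.

In orthonormal bases adapted to the flag and its image, $A_s$ is triangular, with diagonal $a_1,a_2,a_3>0$. The Jacobian on $\mathbb F$ is then $\prod_{i<j}a_j/a_i=(a_3/a_1)^2$. Since $a_1\le\|A_s\|$ and $a_3\ge\det A_s/\|A_s\|^2$,

$$-\mathbb E\log\mathcal J_s\le\varepsilon Js+o(s).$$

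Define a second law $\mathbb P'$ on $[0,s]$ by drawing $\zeta_s$ from $\pi$, independently of $n$, and solving backward. Then $d\mathbb P/d\mathbb P'=\pi(\zeta_0)/(\mathcal J_s\pi(\zeta_s))$. As second moments are bounded, the relative entropy of $\mathbb P$ with respect to $\mathbb P'$ is at most $\varepsilon Js+o(s)$.

Take $G$ compactly supported and partition $[0,s]$ by $s_k=kh$. Let $G_k$ be the value of $G$ at $s_k$, and put $\eta_k=n_{s_{k-1}}-e^{-h/T}n_{s_k}$. Under $\mathbb P'$, the variable $\eta_k$ is centered Gaussian with variance $S(1-e^{-2h/T})$. It is independent of $\zeta_s$ and of the noise from time $s_k$ on, and these determine $G_k$. Integrating $\eta_1,\eta_2,\dots$ in turn gives

$$\mathbb E'\exp\sum_k\big(G_k\eta_k-\tfrac12G_k^2\operatorname{Var}\eta_k\big)=1 .$$

By Jensen's inequality, the $\mathbb P$-mean of this sum is at most the relative entropy. As $h\to0$, Itô's formula gives

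$$\mathbb E\sum_kG_k\eta_k\to-\frac{2S}T\int_0^s\mathbb E\,DG .$$

Dividing by $s$ and passing to the limit yields $(S/T)\langle-2DG-G^2\rangle\le\varepsilon J$. Optimize over multiples of $G$, and remove the support condition by cutoffs. Omitting the flag throughout gives the statement with $J_0$. ∎

**Lemma 3.** *Let $\Psi,\Phi,G$ depend on the noise only through $p$. At an admissible scale,*

$$|\langle Y\Psi\rangle|\le\varepsilon\sqrt J\,\|\partial\Psi\|,\qquad|\varepsilon\Gamma-\langle Y\Phi\rangle|\le\varepsilon\sqrt J\,\|\partial\Phi\| .\tag{7}$$

*At the natural scale, with $\nu=n/\sqrt S$,*

$$|\langle\partial_yG\rangle|\le\sqrt J\,\big(\|G\|+\|YG\|+\sqrt\varepsilon\,\|\nu\,\partial G\|+\varepsilon\|\partial_p^2G\|\big).\tag{8}$$

*The last term is absent if $T<1$. For $\Psi,G$ independent of the flag, $J_0$ may replace $J$.*

*Proof.* The difference $\mathcal L\Psi-Y\Psi$ equals $-SD\partial_y\Psi$ if $T<1$, and $(S/T)D\partial_p\Psi$ if $T\ge1$. The same holds for $\Phi$. Thus (6) and Lemma 2 give (7).

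Next, $\partial_yG=D\mathcal XG-\mathcal XDG$. Apply Lemma 2 to the first term, and (6) followed by Lemma 2 to the second:

$$|\langle\partial_yG\rangle|\le\sqrt J\,\big[(\varepsilon T/S)^{1/2}\|\mathcal XG\|+(\varepsilon S/T)^{1/2}\|\partial_nDG\|\big].$$

If $T<1$, then $S=\varepsilon/T$ and the bracket is $T\|YG+n\partial_yG\|+\|G\|$. If $T\ge1$, then $S=\varepsilon T$ and the bracket is

$$\|YG\|+\|\varepsilon\partial_p^2G-(n/T)\partial_pG-G/T\| .$$

Both give (8). ∎

### 3.3 Moment estimates

**Lemma 4.** *At every admissible scale,*

$$\langle y^2+x^4\rangle\lesssim1+P^{2/3},\qquad\|q\|\lesssim\theta^{-1/3}.\tag{9}$$

*There are also constants $\varepsilon_0,S_0>0$ such that $\langle W\rangle\lesssim\theta$ whenever $\varepsilon\le\varepsilon_0$ and either*

*(I) the scale is natural and $P\le S_0$, or*

*(II) $T\ge1$ and $S_0\le S\le\min(\varepsilon T,\varepsilon^{-2})$.*

*Proof.* From $\langle\mathcal Lz^2\rangle=0$ one gets $\|z\|\le\kappa\|x\|$. For $\Psi=H+\frac12\varepsilon\gamma xy$,

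$$Y\Psi=-\tfrac12\varepsilon\gamma(y^2+x^4-px)+\varepsilon^2\big(qy-\tfrac12\gamma^2xy+\tfrac12\varepsilon\gamma qx\big),$$

and $|\partial\Psi|\lesssim|x|+|y|$. Inequality (7) with $J_0$, followed by Young's inequality, gives (9).

*Case (II).* Choose a smooth function $h$ equal to $\frac34|p|^{4/3}$ for $|p|\ge1$, and set

$$d=x-h'(p),\qquad\bar p=1+|p|,\qquad\hat E=E+\mathbf 1_{|p|\le1},\qquad B=H+h+\tfrac12\varepsilon\gamma\,dy .$$

Formula (5) gives

$$\bar p^{2/3}d^2\lesssim\hat E,\qquad y^2+d(x^3-p)\ge c\hat E-C\mathbf 1_{|p|\le1}.$$

For small $\varepsilon$, the computation used for $\Psi$ therefore yields

$$\varepsilon^{-1}YB\le-c\hat E+C\mathbf 1_{|p|\le1}+C\varepsilon^2q^2 .$$

Moreover,

$$|B|\lesssim\hat E,\qquad|\partial_pB|\lesssim\bar p^{-1/3}\hat E^{1/2},\qquad|\partial_p^2B|\lesssim\bar p^{-2/3}+\varepsilon^2\hat E .$$

Let $\varphi=(L^2+p^2)^{-2/9}$ with $L\ge1$. With a constant independent of $L$,

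$$|D\partial_p(\varphi B)|\lesssim\varphi\big[(L^{-2}+\varepsilon^2+S^{-1})\hat E+\bar p^{-2/3}+S^{-1}\bar p^{2/3}\hat E^{1/2}\big].$$

Use $\langle\mathcal L(\varphi B)\rangle=0$ and $S/T\le\varepsilon$. Fix $L,S_0$ large and $\varepsilon_0$ small, so that the terms containing $\hat E$ can be absorbed. This leaves

$$\langle\varphi\hat E\rangle\lesssim\langle\bar p^{-10/9}\rangle+S^{-2}\langle\bar p^{4/3}\rangle+\varepsilon^2\|q\|^2\lesssim S^{-1/2},$$

because the density of $p$ is at most $S^{-1/2}$ and $\varepsilon^2\le S^{-1}$. The claim follows from

$$W\lesssim\varphi E+|p|^{-4/9}\,\bar p^{-2/3},$$

whose last term is integrable over $\mathbb R$.

*Case (I).* Here $\langle\rho^4\rangle\lesssim1$ by (9). For $G=y\rho^{-4/3}$,

$$\partial_yG=\rho^{-4/3}\big(1-y^2/(3\rho^4)\big)\ge\tfrac13\rho^{-4/3}.$$

Also,

$$|G|\lesssim\rho^{2/3},\quad|\mathcal HG|\lesssim\rho^{5/3},\quad|\partial_yG|+|\partial_pG|\lesssim r^{-7/3}=\varepsilon^{-1/3},\quad|\partial_p^2G|\lesssim r^{-16/3}\le\varepsilon^{-1}.$$

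The right side of (8), with $J_0$, is thus bounded. Hence $\langle\rho^{-4/3}\rangle\lesssim1$, and $\langle W\rangle\lesssim1\asymp\theta$. ∎

### 3.4 Upper bounds

**Proposition 5.** *Let $\alpha=\min(\xi,\lambda)$ and $\mathcal A=\varepsilon^{-2/3}\theta$. In cases (I) and (II), after decreasing $\varepsilon_0$ if necessary,*

$$\Gamma\le-\alpha+C\big(\mathcal A+\mathcal A^{1/2}+\varepsilon^{1/3}\big).\tag{10}$$

*Proof.* **Step 1: a metric adapted to the frozen flow.** All frozen orbits are periodic or stationary. Their angular frequency $\omega$ is smooth and positive for $(x,y,p)\ne0$.

To see this at an equilibrium, write the potential part of (5) as $\eta^2/2$ in a local analytic coordinate $\eta$. The period is $\int_0^{2\pi}\frac{dx}{d\eta}(\sqrt{2E}\sin\vartheta)\,d\vartheta$. This is even in $\sqrt E$, hence analytic in $E$.

Under $(x,y,p)\mapsto(cx,c^2y,c^3p)$, the frequency has degree $1$ and $\partial\omega/\partial H$ has degree $-3$. The field $\mathcal K=\mathcal H/\omega$ generates a smooth circle action that commutes with these dilations.

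Average $\omega^2\delta x^2+\delta y^2$ over this action, and call the resulting invariant metric $g_*$. At equilibria it equals

$$g_0=3x^2\delta x^2+\delta y^2 .$$

Using a smooth cutoff in $\rho/r$, let $g=g_*$ for $\rho\ge3r$ and $g=r^2\delta x^2+\delta y^2$ for $\rho\le2r$. Homogeneity and compactness of the unit sphere give

$$g\asymp\rho^2\delta x^2+\delta y^2,\qquad|\partial_yg|\lesssim\rho^{-2}g,\qquad|\partial_pg|\lesssim\rho^{-3}g,\qquad|v|\lesssim\sqrt{Eg}.$$

Put

$$M=\varepsilon^{-1/3}\frac{\rho^{1/3}}{1+\rho},\qquad\beta=M\sqrt E+\frac{\sqrt E}{\rho^2}+\mathbf 1_{\rho\le3r}.$$

On the unit sphere, $\sqrt E$ controls the distance to the equilibria. Hence $|g-g_0|\lesssim\beta g$. Separating $\rho\le1$ from $\rho\ge1$ shows that $\beta^2\lesssim\varepsilon^{-2/3}W$.

**Step 2: the drift.** Take $\Phi=\frac12\log Q$, where

$$Q=g+\varepsilon\gamma\,\delta x\,\delta y+M^2v^2+\varepsilon\,\delta z^2 .$$

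The cross term is $O(\varepsilon/\rho)g$, so $Q$ is positive for small $\varepsilon$. Write $Y=Y^0+Y^1$, where $Y^0$ generates the frozen flow and its linearization. It annihilates $M$, $v$ and $\delta z$.

Since $\mathcal K$ preserves $g_*$,

$$Y^0g_*=2\,\frac{\partial\omega}{\partial H}\,v\,g_*(\mathcal K,w).$$

Also $g_*(\mathcal K,\mathcal K)\lesssim E$. For $\rho\ge3r$ it follows that

$$|Y^0g|\lesssim\rho^{-3}\sqrt E\,M^{-1}Q\lesssim\varepsilon^{1/3}WQ .$$

For $\rho\le3r$ one has $|Y^0g|\lesssim rg$. As $r=\varepsilon^{1/3}r^{-4/3}$, the same final bound holds.

The part of $Y^1$ that acts on $Q$ is

$$(\varepsilon^2q-\varepsilon\gamma y)\partial_y+(\varepsilon^2\chi\,\delta z-\varepsilon^2b\,\delta x-\varepsilon\gamma\,\delta y)\partial_{\delta y}+\varepsilon\lambda(\kappa\,\delta x-\delta z)\partial_{\delta z}.$$

The required derivatives satisfy

$$|\partial_yQ|\lesssim(\rho^{-2}+M)Q,\qquad\partial_{\delta y}Q=2\delta y+O(\beta+\varepsilon/\rho)\,Q^{1/2},$$

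and $Y^0(\delta x\,\delta y)=\delta y^2-3x^2\delta x^2$. Use also

$$|y|(\rho^{-2}+M)\lesssim\beta,\qquad\rho^{-2}+M\lesssim\varepsilon^{-1/3},\qquad\varepsilon^{3/2}/\rho\lesssim\varepsilon^{4/3}.$$

Collecting terms gives

$$YQ=-\varepsilon\gamma g_0-2\varepsilon^2\lambda\,\delta z^2+O\big(\varepsilon^{1/3}W+\varepsilon\beta+\varepsilon^{4/3}+\varepsilon^{5/3}|q|\big)Q .$$

Since $M^2v^2\lesssim\beta Q$, one has $g_0=Q-\varepsilon\,\delta z^2+O(\beta+\varepsilon/\rho)Q$. Lemma 4 gives $\langle W\rangle\lesssim\theta$ and $\|q\|\lesssim\varepsilon^{-1/3}$. Therefore

$$\varepsilon^{-1}\langle Y\Phi\rangle\le-\alpha+C\big(\mathcal A+\mathcal A^{1/2}+\varepsilon^{1/3}\big).$$

**Step 3: the noise.** If $T\ge1$, then $|\partial\Phi|\lesssim\rho^{-3}+M/\rho$. If $T<1$, then $|\partial\Phi|\lesssim\rho^{-2}+M$, and $W\gtrsim1+\rho^{-4/3}$ because $p=0$. In both cases, $\rho\gtrsim r$ implies $|\partial\Phi|^2\lesssim\varepsilon^{-2/3}W$. By (7),

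$$\Gamma+\alpha\le C\big(\mathcal A+\mathcal A^{1/2}+\varepsilon^{1/3}\big)+C(J\mathcal A)^{1/2}.$$

As $J=6\Gamma+3J_0$, Young's inequality absorbs the last term and proves (10). ∎

*Proof of (b).* Let $\tau_1=K_1\sigma^{4/11}$ and $\tau\ge\tau_1$. Use the scale

$$R_1=(\sigma^2/2\tau_1)^{1/6}=(2K_1)^{-1/6}\sigma^{3/11}.$$

Then $S=\tau_1\le\tau=\varepsilon T$ and $\mathcal A\le K_1^{-1/2}$. Fix $K_1$ large. For $\sigma$ above some $\sigma_0$, case (II) holds and (10) gives $\Gamma\le-\alpha/2$. ∎

*Proof of the upper bound in (a).* By (b), three cases remain. In the last two, use (9) and the elementary bound $\varepsilon\Gamma\lesssim1+\langle x^2\rangle$.

- If $\sigma\ge\sigma_0$, $\tau\le\tau_1$ and the natural scale is at least $1/\varepsilon_0$, then (I) or (II) holds. Indeed, $T\ge1$ implies $P=\tau\le\tau_1\le R_1^2\le R^2$. Now apply (4) and (10).
- If $\sigma\ge\sigma_0$, $\tau\le\tau_1$ and the natural scale is below $1/\varepsilon_0$, then $\sigma^2\tau<2\varepsilon_0^{-4}$. The fixed scale $1/\varepsilon_0$ is admissible and has $T<1$, provided $\sigma_0$ is large. Hence $\Gamma\lesssim1$.
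- If $\sigma\le\sigma_0$, a fixed large scale has $S\le\varepsilon$, so again $\Gamma\lesssim1$. ∎

### 3.5 Lower bound

Suppose that the lower bound in (a) fails for every $K$. Since $\Gamma\ge-J_0/3$, there is a sequence of pairs $(\sigma,\tau)$ with $\Lambda\to\infty$ and $J=o(\Lambda)$. Use the natural scale, and from now on let $M=\varepsilon^{-1/3}$. By (4) and (9),

$$\varepsilon\to0,\qquad M^2\theta\to\infty,\qquad J=o(M^2\theta),\qquad\varepsilon\|q\|=o(\theta).\tag{11}$$

In particular, (I) or (II) eventually holds. Pass to a subsequence along which $P\to P_\infty\in[0,\infty]$.

**Step 1: a limiting measure.** Compact sets in $(x,y,p)$ have probability $O(\theta)$. Along a further subsequence, $\theta^{-1}$ times the law of $(x,y,p)$ converges vaguely to a measure $m$. The bound $\langle W\rangle\lesssim\theta$ prevents loss of mass in $(x,y)$ while $p$ is bounded. So the $p$-marginal of $m$ is $\delta_0$ if $P_\infty=0$, and has an everywhere positive density otherwise.

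By (7) with $J_0$, and (11), $\int\mathcal H\Psi\,dm=0$ for smooth compactly supported $\Psi$. Thus $m$ is invariant under the frozen flow. The aim of this step is to show that

$$m(\mathcal G)>0,\qquad\mathcal G=\{H>10|p|^{4/3}\}.\tag{12}$$

If $P_\infty=0$, the bound on $\langle W\rangle$ excludes an atom at the origin, and (12) follows.

If $P_\infty>0$, apply (6) to a smooth compactly supported function $F(H,p)$, and divide by $\varepsilon\theta$. In the limit,

$$\int\Big[F_{pp}-2xF_{Hp}+x^2F_{HH}-\frac p{P_\infty}(F_p-xF_H)-\gamma y^2F_H\Big]dm=0 .\tag{13}$$

By invariance, $x$, $x^2$ and $y^2$ may be replaced by their orbit averages. These are smooth on the connected open set $\{E>0\}$ in the $(H,p)$ plane. The resulting operator is elliptic, because $x$ has positive variance on every nonstationary orbit.

By elliptic regularity and the strong maximum principle, the image of $m$ on this set either has an everywhere positive density or vanishes. If it vanished, $m$ would be carried by the equilibria. Take $F=E\,k(p)$ near $E=0$, with $k\ge0$ a bump function supported in $(1,2)$. Then (13) reads $\frac13\int k(p)p^{-2/3}dm=0$, which is impossible. This proves (12).

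**Step 2: a moving frame.** On $\mathcal G$, Young's inequality gives $|px|\le H/2$. Therefore

$$\Delta=2y^2+x^4-px=4H+3px>0,\qquad a=\frac{\Delta+3px}{\Delta^2}>0 .$$

Put $u=(2y\,\delta x-x\,\delta y)/\Delta$. Then

$$\delta x=yu+\frac{xv}\Delta,\qquad\delta y=(p-x^3)u+\frac{2yv}\Delta .$$

Along the linearized frozen flow, $(\Delta u)'=v+3p\,\delta x$ and $\Delta'=3py$. Consequently

$$u'=av,\qquad v'=0 .$$

Let $\mathfrak f\in\mathbb F$ be the flag written in the coordinates $(u,Mv,\delta z)$. Let $U_+$ and $U_-$ be the vector fields on $\mathbb F$ generated by the elementary matrices $e_{12}$ and $e_{21}$.

Fix a smooth function $G(x,y,p,\mathfrak f)$ with compact support in $\mathcal G\times\mathbb F$. Conjugation by $\operatorname{diag}(1,M,1)$ enlarges a matrix entry by at most a factor $M$. For a change of frame, only the $(2,1)$ entry is enlarged. Since $\partial_yv=\delta y$, derivatives taken at a fixed original flag satisfy

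$$\partial_yG=M(p-x^3)U_-G+O(1),\qquad\partial_pG=O(M),\qquad\partial_p^2G=O(M^2),$$

$$YG=\mathcal HG+\frac aMU_+G+O\big(\varepsilon M(1+\varepsilon|q|)\big).$$

Here $\mathcal H$ acts with $\mathfrak f$ held fixed, and the constants depend on $G$. All terms vanish outside the support of $G$, which has probability $O(\theta)$.

One also has $\|\nu\,\partial G\|\lesssim M\theta^{1/2}$. Indeed, $\nu$ is bounded on the support when $P\ge1$, and $\theta\asymp1$ otherwise. Thus (8), (7) and (11) give

$$M\,|\langle(p-x^3)U_-G\rangle|\lesssim\theta+\sqrt{J\theta}=o(M\theta),\tag{14}$$

$$\big|\langle\mathcal HG\rangle+M^{-1}\langle aU_+G\rangle\big|\lesssim\varepsilon M\big(\theta+\sqrt{J\theta}\big)=o(\theta/M).\tag{15}$$

**Step 3: the contradiction.** Let $\hat m$ be a vague limit on $\mathcal G\times\mathbb F$ of $\theta^{-1}$ times the law of $(x,y,p,\mathfrak f)$. It is nonzero by (12) and the compactness of $\mathbb F$.

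By (15), $\hat m$ is invariant under the frozen flow acting on $(x,y)$ alone. So, given $(H,p)$, the point is uniformly distributed in time along its orbit. It is also independent of $\mathfrak f$, whose conditional law is denoted by $\mu_{H,p}$.

Take $G=F(H,p)\psi(\mathfrak f)$ in (15), so that $\mathcal HG=0$. Take $G=(p-x^3)F(H,p)\psi(\mathfrak f)$ in (14). The orbit averages of $a$ and $(p-x^3)^2$ are positive. Letting $\psi$ range over a countable $C^1$-dense family shows that, for almost every $(H,p)$, the probability $\mu_{H,p}$ is invariant under both $U_+$ and $U_-$.

No such probability exists. Under $I+te_{12}$ or $I+te_{21}$, every flag converges to a fixed flag as $t\to\infty$. By Poincaré recurrence, the measure must be carried by flags fixed by both groups. The only line fixed by both is the $\delta z$ axis, and the only plane fixed by both is $\{\delta z=0\}$. That line does not lie in that plane. This contradiction completes the proof of the theorem. ∎

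## 4. Final Remarks

The theorem determines the order of the harvester's Lyapunov exponent, up to a bounded term, for every noise level and correlation time. It makes the two trends reported in [3] quantitative and shows where each ends.

A short correlation time keeps the exponent bounded at any noise level, as long as $\sigma^2\tau$ stays bounded. At a fixed $\tau$, however small, the exponent grows like $\sigma^{2/9}$. A longer correlation time strengthens the chaos only up to $\tau\asymp\sigma^{-2/5}$. Beyond that it weakens the chaos, and it removes it at $\tau\asymp\sigma^{4/11}$. Inside the window of positive exponent, the chaos is permanent.

The constant $K$ is not explicit, because the lower bound uses compactness. The theorem therefore does not decide the sign of $\Gamma$ at the nine weak-noise settings simulated in [3]. That question remains open, as do the exact prefactors in the three chaotic regimes.
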